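\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Yc}{\mathcal{Y}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\vr}{V(R)}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\wvr}{\overline}
\DeclareMathOperator{\ndo}{End}
\DeclareMathOperator{\om}{Hom}

\begin{document}

\title[On FRT-operators and $\phi$-coordinated modules]{On the correspondence between FRT-operators and $\phi$-coordinated modules}
\author{Claude}
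\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bagnoli, Butorac and Ko\v{z}i\'{c} which identifies the (generalized) $\phi$-coordinated modules for quantum vertex algebras of FRT-type with FRT-operators. One argument covers both the trigonometric and the elliptic $R$-matrix. The module axioms follow from a single reordering identity, and the converse reduces to divisibility of Laurent polynomials in one variable.
\end{abstract}

\maketitle

\section{Introduction}

The notion of {\em quantum vertex algebra} is due to Etingof and Kazhdan \cite{EK}. To relate such algebras to commutation relations with a multiplicative spectral parameter, Li \cite{Li} developed the theory of {\em $\phi$-coordinated modules}. Ko\v{z}i\'{c} \cite{K} applied it to the Etingof--Kazhdan algebra of the trigonometric $R$-matrix, and deformed versions of these modules for the Etingof--Kazhdan algebras were recently studied in \cite{BJK,BK2}.

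Extending the rational construction of \cite{BK1}, Bagnoli, Butorac and Ko\v{z}i\'{c} \cite{BBK} attached a quantum vertex algebra $\vr$ to the trigonometric $R$-matrix of type $A$ and to the elliptic $R$-matrix of the eight-vertex model. Their main result \cite[Thms. 5.2, 6.5]{BBK} says that a (generalized) $\phi$-coordinated $\vr$-module, for $\phi(z_2,z_0)=z_2e^{z_0}$, amounts to an {\em FRT-operator}. This is a truncated matrix series $\Lc(x)$ subject to a form of the {\em Faddeev--Reshetikhin--Takhtajan relation} \cite{FRT},
\begin{equation}\label{frt}
\iota_{x,y}\big(R_{12}(x/y)\big)\,\Lc_1(x)\,\Lc_2(y)=\Lc_2(y)\,\Lc_1(x)\,\iota_{y,x}\big(R^*_{12}(x/y)\big).
\end{equation}
The proof in \cite{BBK}, which is the only one known to us, verifies the module axioms by separate computations. It obtains the converse from Jacobi-type identities: that of Li \cite{Li} in the trigonometric case, and a twisted one, derived by the delta function methods of Li, Tan and Wang (cf. \cite{LTW}), in the elliptic case.

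The purpose of this paper is to prove both theorems by a shorter argument. From \cite{BBK} we take only the objects which occur in their statements. These are recalled in Sections \ref{sec2} and \ref{sec3}. The only properties of the $R$-matrices that enter the proof are the Yang--Baxter equation, invertibility and the location of the poles.

In Section \ref{sec4}, we express the normalized product of $n$ copies of $\Lc(x)$ through the ordinary product taken in an {\em arbitrary} order. The truncation property of the normalized product is then immediate. Three particular orders give, respectively, the defining relations of $\vr$, weak associativity and $\sigma$-locality.

In Section \ref{sec5}, we state and prove the theorem. For the converse, we observe that the homogeneous components of the two sides of \eqref{frt} are the expansions at $\infty$ and at $0$ of one rational function of $x/y$. The module axioms force this function to be a Laurent polynomial, so the two expansions agree. No Jacobi-type identity, delta function or unitarity property is needed.

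The normalized products, the formula for the module map and the relations in Corollary \ref{cor} are those of \cite{BBK}, which follows \cite{K}. Indexing products of $R$-matrices by permutations is a standard device; see, e.g., Cherednik \cite{C}. Comparing several expansions of one rational function is the classical approach to vertex operators of Frenkel, Huang and Lepowsky \cite{FHL}.

\section{Preliminaries}\label{sec2}

Throughout, $d=1$ and $N\geqslant 2$ in the trigonometric case, while $d=N=2$ in the elliptic case.

\subsection{Formal series}

We write $M((x_1,\ldots,x_n))$ for the space of series over $M$ in which the exponents of all variables are bounded below. The iterated Laurent series $M((x_1))\ldots((x_n))$ form a larger space. A subscript $h$ denotes $h$-adic completion. For a topologically free $\CC[[h]]$-module $W$, working {\em modulo $h^k$} means working with the induced operators on $W/h^kW$. Products of series are defined through these reductions, and an identity holds if and only if it holds modulo every $h^k$.

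Let
$$
\Oc=\CC[s,s^{-1},(1-s^d)^{-1}].
$$
For $g\in\Oc$, we denote by $\iota_{x,y}\,g(x/y)\in\CC((y/x))$, $\iota_{y,x}\,g(x/y)\in\CC((x/y))$ and $g(e^z)\in\CC((z))$ its expansions at $s=\infty$, $0$ and $1$. Each expansion is an injective ring homomorphism. As $\Oc$ is stable under $s\partial_s$, we have $g(se^u)=\exp(us\partial_s)g(s)\in\Oc[[u]]$. The three expansions commute with this shift.

\subsection{\texorpdfstring{$R$}{R}-matrices over \texorpdfstring{$\CC[[h]]$}{C[[h]]}}

We use the normalizations of \cite[Sect. 2]{BBK}, with $q=e^{h/2}$. In the trigonometric case, $R^*(s)=R(s)$ and
\begin{align*}
R(s)=\frac{-q}{1-q^2s}\Big(&(q^{-1}s-q)\sum_i e_{ii}\ot e_{ii}+(s-1)\sum_{i\neq j}e_{ii}\ot e_{jj}\\
&+(q^{-1}-q)\,s\sum_{i>j}e_{ij}\ot e_{ji}+(q^{-1}-q)\sum_{i<j}e_{ij}\ot e_{ji}\Big).
\end{align*}
In the elliptic case, fix $c\in\CC$ and $p^{1/2}\in h\CC[[h]]$; in \cite{BBK}, $p$ is a positive multiple of a positive even power of $h$. With $(s;p)_\infty=\prod_{k\geqslant0}(1-sp^k)$, put
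\begin{gather*}
f(s)=\frac{(s;q^4)_\infty(sq^4;q^4)_\infty}{(sq^2;q^4)_\infty^2}=\exp\sum_{m\geqslant1}\frac{q^{2m}-1}{q^{2m}+1}\,\frac{s^m}{m},\\
\alpha(s)=\frac{(p^{1/2}qs;p)_\infty}{(p^{1/2}q^{-1}s;p)_\infty}\prod_{k\geqslant1}f(p^ks^2),\qquad
\beta(s)=\frac{(-pqs;p)_\infty}{(-pq^{-1}s;p)_\infty}\prod_{k\geqslant1}f(p^ks^2),\\
A_\pm=\frac{q^{-1/2}}{f(s^2)}\,\frac{\alpha(\pm s^{-1})}{\alpha(\pm s)},\qquad
B_\pm=\frac{q^{1/2}}{f(s^2)}\,\frac{1\pm q^{-1}s}{1\pm qs}\,\frac{\beta(\pm s^{-1})}{\beta(\pm s)}.
\end{gather*}
Then
$$
R(s)=\frac12\begin{pmatrix}
A_++A_-&0&0&A_+-A_-\\
0&B_++B_-&B_+-B_-&0\\
0&B_+-B_-&B_++B_-&0\\
A_+-A_-&0&0&A_++A_-
\end{pmatrix},
$$
and $R^*(s)$ is the same matrix with $p^{1/2}q^{-c}$ in place of $p^{1/2}$. In both cases, $R$ and $R^*$ are solutions of the {\em Yang--Baxter equation} \cite{Bax,FIJKMY,J},
\begin{equation}\label{ybe}
R_{12}(s)\,R_{13}(st)\,R_{23}(t)=R_{23}(t)\,R_{13}(st)\,R_{12}(s).
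\end{equation}

\begin{lem}\label{poles}
The matrices $R(s)$ and $R^*(s)$ belong to $1+h\,(\ndo\CC^N)^{\ot2}\ot\Oc[[h]]$. In particular, they are invertible over $\Oc[[h]]$.
\end{lem}

\begin{proof}
In the trigonometric case, $(1-q^2s)^{-1}\in\Oc[[h]]$ and $R(s)=1$ at $h=0$. In the elliptic case, $\log f(s)=\sum_m\tanh(mh/2)\,s^m/m$. This series vanishes at $h=0$, and its coefficient of $h^j$, $j\geqslant 1$, is a multiple of $(s\partial_s)^{j-1}\frac{s}{1-s}$. Thus $f(s^2)$ lies in the group $1+h\Oc[[h]]$; cf. \cite[Sect. 2]{KM}. So does $(1\pm q^{-1}s)/(1\pm qs)$. Finally, $\alpha,\beta\in1+h\CC[s][[h]]$ because $h$ divides $p^{1/2}$. Hence $A_\pm,B_\pm\in1+h\Oc[[h]]$.
\end{proof}

\section{Quantum vertex algebra \texorpdfstring{$\vr$}{V(R)}}\label{sec3}

\subsection{Products of \texorpdfstring{$R$}{R}-matrices}

A {\em word} is a finite sequence of distinct labels. Each label $i$ carries its own copy of $\ndo\CC^N$ and variables $x_i$, $u_i$. We write $\wvr I$ for the reverse of the word $I$, and $IJ$ for the concatenation of disjoint words.

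Give the swap $\ldots ij\ldots\to\ldots ji\ldots$ of two adjacent labels the weight $R_{ij}=R_{ij}(x_i/x_j)$. If $J$ is a rearrangement of $I$, choose a {\em reduced} chain of swaps from $I$ to $J$, that is, one in which no pair is swapped twice. It swaps exactly the pairs which are ordered differently in $I$ and $J$. Let $R_{I\to J}$ be the product of its weights, with later swaps on the left, and define $R^*_{I\to J}$ likewise.

These products do not depend on the chain. Indeed, by the Matsumoto--Tits theorem \cite[Thm. 3.3.1]{BB}, any two reduced expressions of a permutation are connected by commutations of disjoint swaps and by braid moves, and a braid move preserves the product by \eqref{ybe}. Therefore
\begin{equation}\label{chain}
R_{I\to K}=R_{J\to K}\,R_{I\to J}\quad\text{if no pair of labels occurs in both factors,}
\end{equation}
and the same holds for $R^*$. For disjoint words $I$ and $J$, set
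$$
R_I=R_{I\to\wvr I},\qquad \rho_{I,J}=R_{\wvr I\,\wvr J\to\wvr J\,\wvr I},\qquad \rho^*_{I,J}=R^*_{IJ\to JI}.
$$
When $I=1\ldots n$ and $J$ consists of the next $m$ integers, these are the products $R_{[n]}$, $R^{\bar1\bar2}_{nm}$ and $R^{*12}_{nm}$ of \cite{BBK}. Passing from $IJ$ to its reverse through $\wvr I\,\wvr J$, we get
\begin{equation}\label{split}
R_{IJ}=\rho_{I,J}\,R_I\,R_J .
\end{equation}
The matrices $\rho_{I,J}$ and $\rho^*_{I,J}$ involve only the ratios $x_i/x_j$ with $i\in I$ and $j\in J$. We denote their values at $x_i/x_j=se^{u_i-u_j}$ by $\rho(s)$ and $\rho^*(s)$. By Lemma \ref{poles}, the entries of $\rho(s)^{\pm1}$ and $\rho^*(s)^{\pm1}$ lie in $\Oc[[h,u]]$, where $u$ stands for the family of all $u_i$.

\subsection{Vertex operators and braiding}

The following definitions are from \cite[Sect. 3]{BBK}. Let $L^+(u)=\sum_{i,j}\sum_{r\geqslant1}e_{ij}\ot l_{ij}^{(-r)}u^{r-1}$. The topologically free $\CC[[h]]$-algebra $\vr$, with unit $\vac$, has generators $l_{ij}^{(-r)}$ and relations
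\begin{equation}\label{rel}
R_{21}(e^{-u_1+u_2})\,L_1^+(u_1)\,L_2^+(u_2)=L_2^+(u_2)\,L_1^+(u_1)\,R_{12}^*(e^{u_1-u_2}),
\end{equation}
where the $R$-matrices are expanded in nonnegative powers of $u_2$. For $I=i_1\ldots i_n$, put $L_I^+(u)=L^+_{i_1}(u_{i_1})\ldots L^+_{i_n}(u_{i_n})$, with $L^+_\emptyset=\vac$. The coefficients of the entries of these matrices are the monomials in the generators, so they span $\vr$ modulo every $h^k$.

In this paragraph, $R_{ij}$ is evaluated at $e^{u_i-u_j}$ and expanded in nonnegative powers of $u_j$. The operator series $L(u)$ on $\vr$ is given by $L_i(u_i)L_J^+(u)=\rho_{i,J}^{-1}L_{iJ}^+(u)$. The vertex operators are $Y(L_I^+(u),z)=L_{[I]}(z+u)$, where $L_{[I]}(u)=R_I\,L_{i_1}(u_{i_1})\ldots L_{i_n}(u_{i_n})$. By \eqref{split} and induction, $L_{[I]}(u)\vac=L_I^+(u)$. Using \eqref{split} once more, we find $L^+_{IJ}(u)=\rho_{I,J}L_{[I]}(u)L_J^+(u)$. Replacing $u_i$ by $z+u_i$ for $i\in I$ yields
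\begin{equation}\label{Y}
Y(L_I^+(u),z)\,L_J^+(u)=\rho(e^z)^{-1}\,L_I^+(z+u)\,L_J^+(u).
\end{equation}
Finally, the multiplicative braiding $\sigma$ is defined by
\begin{equation}\label{sigma}
\sigma(s)\big(L_I^+(u)\ot L_J^+(u)\big)=\rho(s)\,\big(L_I^+(u)\ot L_J^+(u)\big)\,\rho^*(s)^{-1},
\end{equation}
where $\ot$ refers to the two copies of $\vr$.

\section{FRT-operator}\label{sec4}

\begin{defn}[{\cite[Def. 4.1]{BBK}}]
An {\em FRT-operator} over a topologically free $\CC[[h]]$-module $W$ is a solution $\Lc(x)\in\ndo\CC^N\ot\om(W,W((x))_h)$ of \eqref{frt}.
\end{defn}

Fix such an operator, work modulo $h^k$, and write $M=W/h^kW$. For a word $J=j_1\ldots j_n$, the product $\Lc_J=\Lc_{j_1}(x_{j_1})\ldots\Lc_{j_n}(x_{j_n})$ belongs to
$$
\Ec_J=(\ndo\CC^N)^{\ot n}\ot\om\big(M,M((x_{j_1}))\ldots((x_{j_n}))\big).
$$
The matrices $R_{ij}$ and $R^*_{ij}$ act on $\Ec_J$ from both sides, through the expansion $\iota_{x_i,x_j}$ if $i$ precedes $j$ in $J$ and through $\iota_{x_j,x_i}$ otherwise. The phrase ``in $\Ec_J$'' refers to this action. We shall use the following observation.
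\begin{itemize}
\item[$(*)$] Suppose that $i,j$ occur in the same order in $J$ and $J'$, and that $G\in\Ec_J\cap\Ec_{J'}$. Then multiplying $G$ by $R_{ij}$ or $R^*_{ij}$ gives the same series in $\Ec_J$ as in $\Ec_{J'}$.
\end{itemize}
Indeed, in both spaces one multiplies $G$ by the same expansion.

Define the {\em normalized product} by $\Lc_{[I]}=R_I\,\Lc_I$ in $\Ec_I$, with $\Lc_{[\emptyset]}=1$.

\begin{pro}\label{key}
For every rearrangement $J$ of $I$,
\begin{equation}\label{reorder}
\Lc_{[I]}=R_{J\to\wvr I}\;\Lc_J\;R^*_{I\to J}\quad\text{in }\Ec_J.
\end{equation}
Consequently, the entries of $\Lc_{[I]}w$ lie in $M((x_i:i\in I))$ for all $w\in M$.
\end{pro}

\begin{proof}
For $J=I$ this is the definition. Proceed along a reduced chain starting at $I$, and let $J\to J'$ be one of its swaps, $ij\to ji$. By \eqref{frt}, the series $R_{ij}\Lc_J\in\Ec_J$ and $\Lc_{J'}R^*_{ij}\in\Ec_{J'}$ are equal. Multiply them by $R_{J'\to\wvr I}$ on the left and by $R^*_{I\to J}$ on the right. Since $i$ precedes $j$ in $I$, neither product involves the pair $\{i,j\}$. Applying $(*)$ factor by factor, we see that the two results are equal. By \eqref{chain}, they are the right-hand sides of \eqref{reorder} for $J$ and for $J'$.

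For the last claim, take $J$ ending in $i$. Then \eqref{reorder} shows that the exponents of $x_i$ in $\Lc_{[I]}w$ are bounded below.
\end{proof}

\begin{kor}\label{cor}
If $I'$ is obtained from $I$ by the swap $ij\to ji$, then
\begin{equation}\label{swap}
R_{ji}\,\Lc_{[I]}=\Lc_{[I']}\,R^*_{ij}\quad\text{in }\Ec_{I'}.
\end{equation}
If $I$ and $J$ are disjoint, then
\begin{equation}\label{block}
\Lc_{[IJ]}=\rho_{I,J}\,\Lc_{[I]}\,\Lc_{[J]}\quad\text{in }\Ec_{IJ},\qquad
\Lc_{[IJ]}=\Lc_{[J]}\,\Lc_{[I]}\,\rho^*_{I,J}\quad\text{in }\Ec_{JI}.
\end{equation}
\end{kor}

\begin{proof}
Apply \eqref{reorder} to the rearrangement $I'$ of $I$, and to the rearrangements $IJ$ and $JI$ of $IJ$. Then use, respectively, $R_{ji}R_{I'\to\wvr I}=R_{I'}$, the identity \eqref{split}, and $R_{JI\to\wvr J\,\wvr I}=R_JR_I$. All three are instances of \eqref{chain}.
\end{proof}

\section{On \texorpdfstring{$\vr$}{V(R)}-modules}\label{sec5}

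\subsection{\texorpdfstring{$\phi$}{phi}-coordinated modules}

The module map $Y_W(v,z)$ of \cite{BBK} is a series in $z^{\pm1/d}$. We avoid fractional powers by writing $\Yc(v,x)=Y_W(v,x^d)$.

\begin{defn}\label{module}
Let $W$ be a topologically free $\CC[[h]]$-module. A $\CC[[h]]$-linear map $\Yc(\cdot,x)\colon\vr\to\om(W,W((x))_h)$ with $\Yc(\vac,x)=1$ makes $W$ a {\em $\phi$-coordinated $\vr$-module} (called {\em generalized} if $d=2$) if the following conditions hold.
\begin{enumerate}
\item[(T)] If $d=2$, the entries of $\Yc(L_I^+(u),x)$ lie in $\om(W,W[e^{\pm u_i}:i\in I]((x))_h)$ for every $I$.
\item[(A)] {\em Weak associativity.} For $v,v'\in\vr$, $k\geqslant0$ and all large $r$, we have modulo $h^k$
\begin{gather*}
(x^d-y^d)^r\,\Yc(v,x)\Yc(v',y)\in\om(W,W((x,y))),\\
\big((x^d-y^d)^r\,\Yc(v,x)\Yc(v',y)\big)\big|_{x=ye^z}=y^{dr}(e^{dz}-1)^r\,\Yc(Y(v,z)v',y).
\end{gather*}
\item[(L)] {\em $\sigma$-locality.} For $v,v'\in\vr$, $k\geqslant0$ and all large $r$, we have modulo $h^k$
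$$
(x^d-y^d)^r\,\Yc(x)(1\ot\Yc(y))\,\iota_{x,y}\sigma(x/y)(v\ot v')=(x^d-y^d)^r\,\Yc(v',y)\Yc(v,x),
$$
where $\Yc(x)(1\ot\Yc(y))$ sends $a\ot b$ to $\Yc(a,x)\Yc(b,y)$.
\end{enumerate}
A topologically free $\CC[[h]]$-submodule $U\subset W$ is a {\em $\phi$-coordinated submodule} if $\Yc$ restricts to such a structure on $U$.
\end{defn}

\begin{rem}
For $d=1$ this is \cite[Def. 5.1]{BBK}. For $d=2$ it is equivalent to \cite[Def. 6.1]{BBK}, which lists two further requirements in (A): the right-hand side must take values in $W[e^{\pm z}]((y))$, and the identity must also hold with $e^z$ replaced by $-e^z$. Both are automatic. The substitution $x=sy$ maps $W((x,y))$ into $W[s^{\pm1}]((y))$, so (A) is an identity in $W[e^{\pm z}]((y))$, to which we may apply $e^z\mapsto-e^z$.
\end{rem}

We call a topologically free submodule $U\subset W$ {\em invariant} under $\Lc(x)$ if the entries of $\Lc(x)$ restrict to elements of $\om(U,U((x))_h)$; see Remark \ref{invariance}. The following statement comprises \cite[Thms. 5.2, 6.5]{BBK}.

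\begin{thm}\label{main}
Let $W$ be a topologically free $\CC[[h]]$-module.
\begin{enumerate}
\item For each FRT-operator $\Lc(x)$ over $W$, exactly one (generalized) $\phi$-coordinated $\vr$-module structure on $W$ satisfies
\begin{equation}\label{forward}
\Yc(L_I^+(u),x)=\Lc_{[I]}\big|_{x_i=xe^{u_i},\ i\in I}\quad\text{for all words }I.
\end{equation}
\item For each (generalized) $\phi$-coordinated $\vr$-module structure on $W$, the series
\begin{equation}\label{backward}
\Lc(x)=\Yc(L^+(0),x)
\end{equation}
is an FRT-operator.
\item These constructions are mutually inverse. Under them, the $\phi$-coordinated submodules of $W$ are precisely the topologically free submodules invariant under $\Lc(x)$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{main}}

Lemmas \ref{l1} and \ref{l2}, in which $\Lc(x)$ is a given FRT-operator, prove the first part. The other two parts are Lemmas \ref{l3} and \ref{l4}. As before, $M=W/h^kW$.

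\begin{lem}\label{l1}
Formula \eqref{forward} determines a unique $\CC[[h]]$-linear map $\vr\to\om(W,W((x))_h)$. This map sends $\vac$ to $1$ and satisfies {\rm(T)}.
\end{lem}

\begin{proof}
By Proposition \ref{key}, the right-hand side of \eqref{forward} is defined and takes values in $W[e^{\pm u_i}:i\in I]((x))_h$. It prescribes the image of each monomial, so it defines a unique map on the $h$-adically completed free algebra in the $l_{ij}^{(-r)}$. The target is torsion-free and separated. Hence the map descends to $\vr$ once it kills the ideal generated by \eqref{rel}. This ideal is topologically spanned by the coefficients of the entries of the series
\begin{equation}\label{ideal}
R_{ji}(e^{-u_i+u_j})\,L_I^+(u)-L_{I'}^+(u)\,R^*_{ij}(e^{u_i-u_j}),
\end{equation}
where $I\to I'$ is a swap $ij\to ji$.

Work modulo $h^k$ and multiply \eqref{swap} by $((x_i/x_j)^d-1)^r$. For large $r$, both $R$-matrices become Laurent polynomials, so we may substitute $x_m=xe^{u_m}$ for all $m\in I$. This shows that the image of \eqref{ideal} is annihilated by $(e^{d(u_i-u_j)}-1)^r$. As this factor is invertible in $\CC((u_i))((u_j))$, the image is zero.
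\end{proof}

\begin{lem}\label{l2}
The map \eqref{forward} satisfies {\rm(A)} and {\rm(L)}.
\end{lem}

\begin{proof}
By bilinearity, it suffices to treat the coefficients of $L_I^+(u)$ and $L_J^+(u)$ for disjoint words $I,J$. We may therefore work modulo $h^k$ and modulo a fixed power of each $u_i$. Put $\Yc_I(x)=\Yc(L_I^+(u),x)$, and let $F(x,y)$ be the value of $\Lc_{[IJ]}$ at
$$
x_i=xe^{u_i}\quad(i\in I),\qquad x_j=ye^{u_j}\quad(j\in J).
$$
By Proposition \ref{key}, each series $F(x,y)w$ is truncated below in both $x$ and $y$.

The same substitution can be made factor by factor in \eqref{block}. Indeed, $\Lc_{[I]}\Lc_{[J]}w$ has entries in $M((x_i:i\in I))((x_j:j\in J))$, and each factor of $\rho_{I,J}$ is a Laurent series in some $x_j/x_i$. The second identity is symmetric. We obtain
\begin{equation}\label{two}
\iota_{x,y}\big(\rho(x/y)\big)\,\Yc_I(x)\Yc_J(y)=F(x,y)=\Yc_J(y)\Yc_I(x)\,\iota_{y,x}\big(\rho^*(x/y)\big).
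\end{equation}
Let $\Delta=(x^d-y^d)^r$, with $r$ so large that $\Delta\rho(x/y)^{-1}$ and $\Delta\rho^*(x/y)^{-1}$ are Laurent polynomials.

The first equality in \eqref{two} gives $\Delta\,\Yc_I(x)\Yc_J(y)=\big(\Delta\rho(x/y)^{-1}\big)F(x,y)$, which is truncated below in both variables. By \eqref{forward}, its value at $x=ye^z$ is
$$
y^{dr}(e^{dz}-1)^r\,\rho(e^z)^{-1}\,\Yc\big(L_I^+(z+u)L_J^+(u),y\big).
$$
In view of \eqref{Y}, this is (A). By \eqref{sigma} and \eqref{two}, both sides of (L) are equal to $F(x,y)\big(\Delta\rho^*(x/y)^{-1}\big)$.
\end{proof}

\begin{lem}\label{l3}
For any (generalized) $\phi$-coordinated module $W$, the series \eqref{backward} is an FRT-operator.
\end{lem}

\begin{proof}
Only \eqref{frt} has to be checked. Work modulo $h^k$, fix $w\in M$, and put $E=(\ndo\CC^N)^{\ot2}\ot M$. Let $P\in E((x))((y))$ and $Q\in E((y))((x))$ be the left and right sides of \eqref{frt}, applied to $w$.

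Write (A) and (L) for $L_1^+(0)$ and $L_2^+(0)$ with a large exponent $m$, using \eqref{Y} and \eqref{sigma}. Multiply (L) on the right by the Laurent polynomial $(x^d-y^d)^mR^*(x/y)$, and multiply (A) on the left by the Laurent polynomial $(x^d-y^d)^mR(x/y)$. With $r=2m$, this gives
\begin{gather*}
G(x,y):=(x^d-y^d)^rP=(x^d-y^d)^rQ\ \in E((x,y)),\\
G(ye^z,y)=y^{dr}(e^{dz}-1)^r\,\Yc\big(L_1^+(z)L_2^+(0),y\big)w.
\end{gather*}
Set $x=sy$ and fix an integer $\ell$. Let $P_\ell\in E((s^{-1}))$, $Q_\ell\in E((s))$, $G_\ell\in E[s^{\pm1}]$ and $H_\ell\in E[[z]]$ be the coefficients of $y^\ell$ in $P$, $Q$, $y^{-dr}G$ and $\Yc(L_1^+(z)L_2^+(0),y)w$, respectively. Then
$$
(s^d-1)^rP_\ell=G_\ell(s)=(s^d-1)^rQ_\ell,\qquad G_\ell(e^z)=(e^{dz}-1)^rH_\ell(z).
$$
The last equality shows that $(s^d-1)^r$ divides $G_\ell$ in $E[s^{\pm1}]$. For $d=1$, this is because $G_\ell$ vanishes to order at least $r$ at $s=1$. For $d=2$, it is because $H_\ell$ is a Laurent polynomial in $e^z$ by (T). Since $s^d-1$ acts invertibly on $E((s^{-1}))$ and on $E((s))$, both $P_\ell$ and $Q_\ell$ equal the Laurent polynomial $G_\ell/(s^d-1)^r$. Hence $P=Q$.
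\end{proof}

\begin{lem}\label{l4}
The third assertion of Theorem \ref{main} holds.
\end{lem}

\begin{proof}
For a one-letter word and $u=0$, formula \eqref{forward} is \eqref{backward}. So the constructions are mutually inverse provided that two module structures which agree on $L^+(0)$ are equal. Suppose they also agree on $L_J^+(u)$; this is true for $J=\emptyset$. Cancelling $y^{dr}(e^{dz}-1)^r$ in (A), we see that they agree on $Y(L_i^+(0),z)L_J^+(u)$. By \eqref{Y}, they then agree on $L_i^+(z)L_J^+(u)$. Induction on the length of $J$ shows that they are equal.

A $\phi$-coordinated submodule is invariant by \eqref{backward}. Conversely, if $U$ is invariant, then $\Lc(x)$ restricts to an FRT-operator over $U$, since the inclusion $U\to W$ is continuous and injective. The first part of the theorem makes $U$ a $\phi$-coordinated module. The structures on $U$ and on $W$ are both given by \eqref{forward}, so the former is the restriction of the latter.
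\end{proof}

\begin{rem}\label{invariance}
If the $h$-adic topology of $U$ is induced from $W$, for instance if $U\cap h^kW=h^kU$ for all $k$, invariance just means that the coefficients of $\Lc(x)$ preserve $U$. For arbitrary $U$, truncation in $U$ has to be part of the meaning of the word. To see this, let $W$ have topological basis $w_0,w_1,\ldots$, and put
$$
\Lc(x)w_0=1\ot\sum_{m\geqslant1}h^mw_mx^{-m},\qquad \Lc(x)w_m=0\quad(m\geqslant1).
$$
Both sides of \eqref{frt} vanish. The submodule $U$ with topological basis $w_0,hw_1,h^2w_2,\ldots$ is preserved by all coefficients of $\Lc(x)$. However, $\sum_m h^mw_mx^{-m}\notin U((x))_h$, so $U$ is not a $\phi$-coordinated submodule.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BBK} L. Bagnoli, M. Butorac, S. Ko\v{z}i\'{c}, {\em On two families of quantum vertex algebras of FRT-type}, arXiv:2501.17625.

\bibitem{BJK} L. Bagnoli, N. Jing, S. Ko\v{z}i\'{c}, {\em Associating modules for the $h$-Yangian and quantum elliptic algebra in type $A$ with $h$-adic quantum vertex algebras}, arXiv:2601.00371.

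\bibitem{BK1} L. Bagnoli, S. Ko\v{z}i\'{c}, {\em Yangian deformations of $\mathcal{S}$-commutative quantum vertex algebras and Bethe subalgebras}, arXiv:2307.03112.

\bibitem{BK2} L. Bagnoli, S. Ko\v{z}i\'{c}, {\em Evaluation-type deformed modules over the quantum affine vertex algebras of type $A$}, arXiv:2604.12842.

\bibitem{Bax} R. J. Baxter, {\em Exactly solved models in statistical mechanics}, Academic Press, London, 1982.

\bibitem{BB} A. Bj\"{o}rner, F. Brenti, {\em Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem{C} I. V. Cherednik, {\em Factorizing particles on a half-line and root systems}, Theoret. Math. Phys. \textbf{61} (1984), 977--983.

\bibitem{EK} P. Etingof, D. Kazhdan, {\em Quantization of Lie bialgebras, V: Quantum vertex operator algebras}, Selecta Math. (N.S.) \textbf{6} (2000), 105--130.

\bibitem{FIJKMY} O. Foda, K. Iohara, M. Jimbo, R. Kedem, T. Miwa, H. Yan, {\em An elliptic quantum algebra for $\widehat{sl}_2$}, Lett. Math. Phys. \textbf{32} (1994), 259--268.

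\bibitem{FHL} I. B. Frenkel, Y.-Z. Huang, J. Lepowsky, {\em On axiomatic approaches to vertex operator algebras and modules}, Mem. Amer. Math. Soc. \textbf{104} (1993), no. 494.

\bibitem{J} M. Jimbo, {\em Quantum $R$ matrix for the generalized Toda system}, Comm. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem{K} S. Ko\v{z}i\'{c}, {\em On the quantum affine vertex algebra associated with trigonometric $R$-matrix}, arXiv:1908.06517.

\bibitem{KM} S. Ko\v{z}i\'{c}, A. Molev, {\em Center of the quantum affine vertex algebra associated with trigonometric $R$-matrix}, arXiv:1611.06700.

\bibitem{Li} H.-S. Li, {\em $\phi$-Coordinated quasi-modules for quantum vertex algebras}, Comm. Math. Phys. \textbf{308} (2011), 703--741; arXiv:0906.2710.

\bibitem{LTW} H.-S. Li, S. Tan, Q. Wang, {\em Twisted modules for quantum vertex algebras}, arXiv:0812.3365.

\bibitem{FRT} N. Yu. Reshetikhin, L. A. Takhtajan, L. D. Faddeev, {\em Quantization of Lie groups and Lie algebras}, Leningrad Math. J. \textbf{1} (1990), 193--225.

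\end{thebibliography}

\end{document}
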